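# A short proof of the Baldoni–Berline–Vergne theorems on Barvinok valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldoni, Berline and Vergne gave a local Euler–Maclaurin expansion for Barvinok's mixed sums over a polyhedron. They showed that Barvinok's linear combinations of these sums reproduce face terms of the lattice-point sum, and hence the highest weighted Ehrhart coefficients. We derive all of this from one residue formula, which holds for every periodic measure and is proved by a telescoping sum. The proof is self-contained and uses neither subdivisions of cones nor Fourier analysis.

## 1. The theorems

Let $V$ be a real vector space of dimension $d$ with a lattice $\Lambda$. All subspaces, quotients and polyhedra are rational. A quotient carries the projected lattice. A subspace carries the intersection lattice, which normalizes Lebesgue measure on it and on its translates. Cones are affine cones, and *pointed* means containing no line.

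We write $[X]$ for the indicator function of $X$, and $\operatorname{lin}F$ for the linear subspace parallel to a face $F$. The images of a set $X$ in $V/\operatorname{lin}F$ and in $V/\mathbb Rv$ are written $X/F$ and $X/v$. The *transverse cone* $t(P,F)$ is the image in $V/F$ of the tangent cone of $P$ along $F$. It is pointed, and for a cone $K$ it is simply $K/F$. The tangent cone of $P$ at a vertex $s$ is $P_s=s+K_s$.

For a pointed polyhedron $P$ and a subspace $L$, the functions
$$
S^L(P)(\xi)=\sum_{y\in\Lambda_{V/L}}\int_{P\cap(y+L)}e^{\langle\xi,x\rangle}dx,
\qquad
I(P)(\xi)=\int_Pe^{\langle\xi,x\rangle}dx
$$
are defined by meromorphic continuation (see §3). The second integral is taken in the affine hull of $P$. Both functions are $0$ if $P$ contains a line. The function $S=S^{\{0\}}$ is the sum over lattice points.

Near $\xi=0$, each of these functions is a holomorphic function divided by a product of linear forms. Such a germ $\phi$ has homogeneous components $\phi_{[i]}$, $i\in\mathbb Z$, which vanish for $i\ll0$.

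A *patchwork* is a finite family $\mathcal L$ of subspaces together with integers $\rho(L)$ such that
$$
\Big[\bigcup_{L\in\mathcal L}L^\perp\Big]=\sum_{L\in\mathcal L}\rho(L)\,[L^\perp]. \tag{1}
$$
Its *Barvinok valuation* is $S^{\mathcal L}=\sum_L\rho(L)S^L$. In [BBV] the family is also assumed closed under sums. We do not need this.

The paper [BBV] calls both Theorem B and Theorem C(ii) below its main result, and Theorem A is needed to state B. We prove all three.

**Theorem A** ([BBV, Theorems 8 and 10(e)]). *Fix a scalar product on $V^*$. Let $W$ range over the quotients of $V$, $L$ over the subspaces of $W$, and $K$ over the cones in $W$. There is a unique family of holomorphic germs $\mu^L(K)$ at $0\in W^*$ such that $\mu^L(K)=0$ when $K$ contains a line, and*
$$
S^L(K)=\sum_{F\text{ face of }K}\mu^{L/F}(t(K,F))\,I(F). \tag{2}
$$
*Here germs on $(W/F)^*\subset W^*$ are extended to $W^*$ by orthogonal projection. Moreover $\mu^W(K)=1$ if $W=0$, and $\mu^W(K)=0$ otherwise. Formula (2) also holds with any polyhedron in place of $K$.*

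**Theorem B** ([BBV, Theorem 17]). *Let $(\mathcal L,\rho)$ be a patchwork, and let $F$ be a face of a polyhedron $P$ with $\operatorname{lin}F\in\mathcal L$. Then*
$$
\sum_{L\in\mathcal L}\rho(L)\,\mu^{L/F}(t(P,F))=\mu^{\{0\}}(t(P,F)).
$$

**Theorem C** ([BBV, Corollary 18 and Theorem 20]). *Let $j\ge0$.*

*(i) Suppose that a patchwork $\mathcal L$ contains $\operatorname{lin}F$ for every $j$-dimensional face $F$ of a polyhedron $P$. Then $S(P)_{[i]}=S^{\mathcal L}(P)_{[i]}$ for all $i\le-j$. If $j=0$, then $S(P)=S^{\mathcal L}(P)$.*

*(ii) Let $P$ be a polytope, let $0\le k<q$ be integers with $qP$ a lattice polytope, and let $h$ be a polynomial of degree at most $N$. For each vertex $s$, choose a patchwork $\mathcal L_s$ containing $\operatorname{lin}F$ for every $j$-dimensional face $F$ of $K_s$. Expand in the integer variable $u$:*
$$
h(\partial_\xi)\sum_sS^{\mathcal L_s}\big((qu+k)s+K_s\big)=\sum_{m\ge0}u^mB_m,
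$$
*where*
$$
B_m=\frac{q^m}{m!}\sum_sh(\partial_\xi)\Big(\langle\xi,s\rangle^m\,S^{\mathcal L_s}(ks+K_s)\Big). \tag{3}
$$
*Then for $m\ge N+j$ the component $(B_m)_{[0]}$ is constant. It equals the coefficient of $u^m$ in the Ehrhart polynomial $\sum_{x\in(qu+k)P\cap\Lambda}h(x)$.*

Taking $j=d-r$ gives the $r+1$ highest coefficients, as in [BBV].

**A correction.** Our $B_m$ is the coefficient defined by equations (9) and (10) of [BBV]. Equations (11) and (12) there write it with $\langle\xi,s\rangle^m$ outside the operator $h(\partial_\xi)$, which is a slip when $h$ is not constant. For example, take $P=[0,1]$, $h(x)=x$, $q=1$, $\mathcal L_s=\{\mathbb R\}$ and $m=2$. The printed expression gives $\frac12\xi^2\partial_\xi(1/\xi)=-\frac12$. Formula (3) gives the true coefficient $\frac12\partial_\xi(\xi^2/\xi)=\frac12$.

## 2. Earlier proofs and what is new

Barvinok [Ba] proved C(ii) by Fourier analysis, for $h=1$ and a single family $\mathcal L$. In [BBV], Theorems B and C are deduced from A, and for A the reader is referred to the proof of the case $L=0$ by Berline and Vergne [BV1]. That proof shows that $\mu$ is a valuation, by a case analysis of hyperplane cuts. It then subdivides into unimodular cones and computes residues.

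The case $L=0$ of Theorem A was revisited by Garoufalidis and Pommersheim [GP], by Guo, Paycha and Zhang [GPZ], and by Berline and Vergne [BV2]. The last two papers obtain $\mu$ by renormalizing meromorphic germs with linear poles. The proof in [BV2] treats all cones directly, without the valuation property of $\mu$.

Baldoni, Berline, De Loera, Köppe and Vergne gave a simple proof of C(i) for simplicial cones [BBDKV1]. For general cones, the simplest proof I know is theirs in [BBDKV2]. It describes the components of $S^L(s+K)$ as piecewise polynomial functions of $s$, using cone decompositions. It then proves a Poisson formula in the $L^2$ sense, bounds the degrees of the Fourier coefficients, and passes from almost every $s$ to every $s$ by one-sided continuity. That paper also determines the poles and residues of $S^L$.

The theorems are therefore known, and the contribution here is the proof. It has three ingredients.

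1. **One construction.** The functions $S$, $S^L$, $I$ and the error $S-S^{\mathcal L}$ are all generating functions of measures on $V/\Lambda$. The patchwork identity says that certain push-forwards of the error measure vanish.
2. **A direct residue formula.** Finite differences give the poles and residues for every measure and every pointed cone, simplicial or not. This includes the a priori description of the poles asked for in [BBV, Remark 5].
3. **A direct induction for Theorem C.** A homogeneous function of negative degree with no poles is zero. This observation replaces both the Euler–Maclaurin route and the Fourier route.

Two ideas are borrowed. Multiplying a generating function by $\prod(1-e^{\langle\xi,w\rangle})$ is the classical device in the theory of Brion, Lawrence and Khovanskii–Pukhlikov (see [BP]). The recursion for $\mu$ in §6, and the idea of testing its holomorphy by residues, come from [BV1].

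Besides elementary facts on polyhedra and measures, we use only Brion's theorem, to pass from cones to polyhedra. The appendix proves it in the form we need.

## 3. Generating functions of periodic measures

A *measure* means a finite signed Borel measure $\nu$ on the torus $V/\Lambda$. We integrate functions on $V$ against its periodic lift:
$$
\int g\,d\nu:=\int_{V/\Lambda}\ \sum_{\lambda\in\Lambda}g(x+\lambda)\,d\nu(x). \tag{4}
$$
For a subspace $M$, let $\nu/M$ be the push-forward of $\nu$ to the torus of $V/M$. We write $\nu/F$ and $\nu/v$ in the same way.

The image of an affine subspace $Y$ in $V/\Lambda$ is a translated subtorus. Let $\sigma_Y$ be the uniform probability measure on it. Its lift is the sum of the Lebesgue measures on the distinct lattice translates of $Y$. A surjection of tori preserves uniform probability measure, so
$$
\sigma_Y/M=\sigma_{(Y+M)/M}. \tag{5}
$$

Put $\nabla_wf(x)=f(x)-f(x-w)$. For a finite list $E$ of nonzero lattice vectors, put $\nabla_E=\prod_{w\in E}\nabla_w$. Every polyhedron can be written as $P=Q+\sum_{w\in E}\mathbb R_+w$, with $Q$ a polytope and $E$ such a list.

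**Lemma 1.** *With this notation, $\nabla_E[P]$ has bounded support.*

*Proof.* The function vanishes outside $P$, because $P+w\subset P$ for $w\in E$. Fix $v\in E$. Then $\nabla_E[P](x)$ is a signed sum of differences
$$
[P](x-b)-[P](x-b-v),
$$
where $b$ runs over the subset sums of the other vectors of $E$.

Write $P=\{a_1\ge0,\dots,a_n\ge0\}$ with each $a_i$ affine. Each $a_i$ is constant or strictly increasing along $v$. The constant ones take the same value at $x-b$ and at $x-b-v$. If $T$ is large, the increasing ones are positive at both points for all $x\in P+Tv$. So every difference vanishes on $P+Tv$.

Choose $T$ that works for all $v\in E$. The part of $P$ outside all the sets $P+Tv$ lies in the bounded set $Q+\sum_w[0,T]w$. ∎

Let $f$ be a bounded Borel function such that $\nabla_Ef$ has bounded support for some $E$. Define
$$
S_\nu(f)(\xi)=\frac{\int e^{\langle\xi,x\rangle}\,\nabla_Ef(x)\,d\nu(x)}{\prod_{w\in E}(1-e^{\langle\xi,w\rangle})},
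\qquad S_\nu(P)=S_\nu([P]). \tag{6}
$$
The numerator is entire. Appending $w$ to $E$ multiplies both numerator and denominator by $1-e^{\langle\xi,w\rangle}$. Hence $S_\nu(f)$ does not depend on $E$, and it is linear in $f$ and in $\nu$. Translating $f$ by $\lambda\in\Lambda$ multiplies it by $e^{\langle\xi,\lambda\rangle}$.

If $P$ contains a line, some $\nabla_w$ kills $[P]$, so $S_\nu(P)=0$. If $P$ is pointed, $\int_Pe^{\langle\xi,x\rangle}d\nu$ converges absolutely on a nonempty open set of $\xi$, and there it equals (6) by periodicity. Thus the meromorphic continuations in §1 exist, and
$$
S^L(P)=S_{\sigma_L}(P),\qquad I(P)=S_{\sigma_{\operatorname{aff}P}}(P). \tag{7}
$$

Brion's theorem takes the form
$$
S_\nu(P)=\sum_{s\text{ vertex of }P}S_\nu(P_s). \tag{8}
$$

By (7), we have $S-S^{\mathcal L}=S_\varepsilon$ for the *error measure*
$$
\varepsilon=\sigma_{\{0\}}-\sum_{L\in\mathcal L}\rho(L)\,\sigma_L .
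$$

**Lemma 2.** *For every $M\in\mathcal L$, we have $\varepsilon/M=0$.*

*Proof.* Multiplying (1) by $[M^\perp]$ gives
$$
[M^\perp]=\sum_L\rho(L)\,[(L+M)^\perp].
$$
Indicator functions of distinct subspaces are linearly independent: in a nontrivial relation, take a maximal subspace that occurs, and evaluate at a point of it lying on none of the others. We may therefore replace each $[M'^\perp]$ in this identity by $\sigma_{M'/M}$. By (5), the result is $\varepsilon/M=0$. ∎

## 4. The residue formula

Let $K$ be a pointed cone, and let $E(K)$ be the set of primitive lattice vectors directing its edges. No two of them are proportional. For $v\in E(K)$, the cone $K/v$ is pointed. Its faces correspond bijectively, by $F\mapsto F/v$, to the faces $F$ of $K$ with $v\in E(F)$.

Let $\mathcal M_K$ be the space of germs $\phi=G/\prod_{v\in E(K)}\langle\xi,v\rangle$ with $G$ holomorphic at $0$. For $v\in E(K)$, put
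$$
\operatorname{Res}_v\phi=\big(-\langle\xi,v\rangle\,\phi\big)\big|_{v^\perp}.
$$
This is a meromorphic germ on $v^\perp=(V/v)^*$.

*If all residues of $\phi\in\mathcal M_K$ vanish, then $\phi$ is holomorphic.* Indeed, $G$ then vanishes on each of the distinct hyperplanes $v^\perp$, so it is divisible by the denominator.

**Lemma 3 (residue formula).** *For every measure $\nu$, we have $S_\nu(K)\in\mathcal M_K$ and*
$$
\operatorname{Res}_vS_\nu(K)=S_{\nu/v}(K/v)\qquad\text{for all }v\in E(K).
$$

*Proof.* By Lemma 1 we may use $E=E(K)$ in (6). The function $-t/(1-e^t)$ is holomorphic at $0$ with value $1$, so $S_\nu(K)\in\mathcal M_K$.

Denote images in $V/v$ by bars, and let $\bar E$ be the list of the nonzero vectors $\bar w$, for $w\in E\setminus\{v\}$. If $\bar x\in K/v$, the sequence $n\mapsto[K](x+nv)$ jumps exactly once, from $0$ to $1$. Otherwise it is identically $0$. Telescoping gives
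$$
\sum_{n\in\mathbb Z}\nabla_v[K](x+nv)=[K/v](\bar x).
$$
Applying the remaining differences gives
$$
\sum_{n\in\mathbb Z}\nabla_E[K](x+nv)=\nabla_{\bar E}[K/v](\bar x).
$$

Let $\xi\in v^\perp$. Multiply by $e^{\langle\xi,x\rangle}$, sum over the translates by $\Lambda/\mathbb Zv$, and integrate over the torus against $\nu$. Since $v$ is primitive, $\Lambda/\mathbb Zv$ is the lattice of $V/v$. So (4) gives
$$
\int e^{\langle\xi,x\rangle}\,\nabla_E[K]\,d\nu=\int e^{\langle\xi,\bar x\rangle}\,\nabla_{\bar E}[K/v]\,d(\nu/v).
$$
Dividing by $\prod_{w\ne v}(1-e^{\langle\xi,w\rangle})$ proves the formula. ∎

Apply the lemma to a face $F$ of $K$, with $\nu=\sigma_{\operatorname{aff}F}$. By (5) and (7), we get $I(F)\in\mathcal M_F\subset\mathcal M_K$ and
$$
\operatorname{Res}_vI(F)=\begin{cases}I(F/v)&\text{if }v\in E(F),\\0&\text{otherwise.}\end{cases} \tag{9}
$$

The next two sections are independent of each other.

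## 5. Proof of Theorem C

**Proposition 4.** *Let $K$ be a pointed cone and let $j\ge0$. If $\nu/F=0$ for every $j$-dimensional face $F$ of $K$, then $S_\nu(K)_{[i]}=0$ for all $i\le-j$.*

*Proof.* We use induction on $j$. For $j=0$, the hypothesis at the vertex says that $\nu=0$.

Let $j\ge1$ and $i\le-j$. For $v\in E(K)$, each $(j-1)$-dimensional face of $K/v$ has the form $F/v$ with $\dim F=j$, and $(\nu/v)/(F/v)=\nu/F=0$. By Lemma 3 and the induction hypothesis,
$$
\operatorname{Res}_v\big(S_\nu(K)_{[i]}\big)=S_{\nu/v}(K/v)_{[i+1]}=0.
$$
Thus $S_\nu(K)_{[i]}$ is holomorphic at $0$. It is homogeneous of negative degree, so it is zero. ∎

*Proof of C(i).* We may assume that $P$ is pointed. Each $j$-dimensional face of $P_s$ has the same affine hull as a $j$-dimensional face of $P$. By Lemma 2, Proposition 4 applies to $\varepsilon$ on each $P_s$. Now sum over $s$ using (8). If $j=0$, then $\{0\}\in\mathcal L$, and Lemma 2 gives $\varepsilon=0$. ∎

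*Proof of C(ii).* For integers $u\ge1$ we have $qus\in\Lambda$, so (8) gives
$$
S\big((qu+k)P\big)=\sum_se^{qu\langle\xi,s\rangle}\,S(ks+K_s).
$$
Apply $h(\partial_\xi)$ and take components of degree $0$:
$$
\sum_{x\in(qu+k)P\cap\Lambda}h(x)=\sum_{m\ge0}u^m\,\frac{q^m}{m!}\sum_s\Big(h(\partial_\xi)\big(\langle\xi,s\rangle^mS(ks+K_s)\big)\Big)_{[0]}.
$$
The $m$-th term involves only the components of $S(ks+K_s)$ of degree at most $N-m$. In particular, the right side is a polynomial in $u$. Its coefficients do not depend on $\xi$, because its values at positive integers do not.

If $m\ge N+j$, then $N-m\le-j$. By C(i), we may then replace $S$ by $S^{\mathcal L_s}$ in the coefficient of $u^m$, which turns it into $(B_m)_{[0]}$. ∎

If the same patchwork is used at every vertex, (8) identifies $\sum_mu^m(B_m)_{[0]}$ with Barvinok's combination of mixed sums of $h$ over $(qu+k)P$. This gives Barvinok's theorem and its weighted form [BBV, Corollary 21].

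## 6. Proofs of Theorems A and B

**Proposition 5.** *Fix a scalar product on $V^*$. Let $K$ range over the pointed cones in quotients $W$ of $V$, and $\nu$ over the measures on the torus of $W$. There is a unique family of holomorphic germs $\mu_\nu(K)$ at $0\in W^*$ such that*
$$
S_\nu(K)=\sum_{F\text{ face of }K}\mu_{\nu/F}(K/F)\,I(F), \tag{10}
$$
*with germs extended by orthogonal projection. It depends linearly on $\nu$.*

*Proof.* We use induction on $\dim W$. The vertex $s$ of $K$ contributes $e^{\langle\xi,s\rangle}\mu_\nu(K)$ to (10). So (10) holds if and only if $\mu_\nu(K)=e^{-\langle\xi,s\rangle}R$, where
$$
R=S_\nu(K)-\sum_{\dim F>0}\mu_{\nu/F}(K/F)\,I(F).
$$
By induction, $R$ is already determined, is linear in $\nu$, and lies in $\mathcal M_K$. For $W=0$, it is the total mass of $\nu$.

It remains to show that $R$ is holomorphic. For $v\in E(K)$, Lemma 3 and (9) give
$$
\operatorname{Res}_vR=S_{\nu/v}(K/v)-\sum_{F:\ v\in E(F)}\mu_{\nu/F}(K/F)\big|_{v^\perp}\,I(F/v).
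$$
Here $F/v$ runs over all faces of $K/v$, and $(K/v)/(F/v)=K/F$ and $(\nu/v)/(F/v)=\nu/F$. Also, the orthogonal projection $W^*\to(W/F)^*$ restricts to the orthogonal projection $v^\perp\to(W/F)^*$. The right side is therefore zero, by (10) for the cone $K/v$ and the measure $\nu/v$. All residues of $R$ vanish, so $R$ is holomorphic. ∎

*Proof of Theorem A.* Put $\mu^L(K)=\mu_{\sigma_L}(K)$ if $K$ is pointed, and $\mu^L(K)=0$ otherwise. For pointed $K$, formulas (5) and (7) turn (10) into (2). For a polyhedron containing a line, every face contains a line, and (2) reads $0=0$. The same recursion on $\dim W$ gives uniqueness.

If $W=0$, then $\mu^W(K)=1$. Let $L=W\ne0$ and let $K$ be pointed. By induction, the terms of $R$ with $0<\dim F<\dim W$ vanish. If $K$ is full-dimensional, what remains is $S^W(K)-I(K)=0$. Otherwise what remains is $S^W(K)=0$. Hence $\mu^W(K)=0$.

Finally, let $P$ be a pointed polyhedron. The faces of $P_s$ are the tangent cones $F_s$ of the faces $F\ni s$ of $P$. They satisfy $\operatorname{aff}F_s=\operatorname{aff}F$ and $t(P_s,F_s)=t(P,F)$. Using (8) first for $P$ and then for each $F$, we get
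$$
S^L(P)=\sum_F\mu^{L/F}(t(P,F))\sum_{s\text{ vertex of }F}I(F_s)=\sum_F\mu^{L/F}(t(P,F))\,I(F).\qquad∎
$$

*Proof of Theorem B.* Put $t=t(P,F)$. By (5), linearity in the measure, and Lemma 2,
$$
\mu^{\{0\}}(t)-\sum_L\rho(L)\,\mu^{L/F}(t)=\mu_{\varepsilon/F}(t)=0.\qquad∎
$$

## Appendix. Brion's theorem

Formula (8) is Brion's theorem [Br] (see also [BP]), stated for an arbitrary periodic measure. For completeness we deduce it from Lemma 1. If $P$ contains a line, both sides are zero. So let $P=\{a_1\ge0,\dots,a_n\ge0\}$ be pointed.

We first claim that, for some $\delta>0$, the function $[P]$ agrees on each ball $U$ of radius $\delta$ either with $0$ or with some $[P_s]$. Suppose $y\in U\cap P$, and let $a$ be the sum of those $a_i$ that take a negative value on $U$. Then $a(y)=O(\delta)$, uniformly in $U$. The minimum of $a$ on $P$ is attained at a vertex $s$, so $0\le a(s)\le a(y)$. Only finitely many numbers can occur as $a(s)$, so $a(s)=0$ if $\delta$ is small. Every inequality that fails somewhere on $U$ is then tight at $s$. Hence $P\cap U=P_s\cap U$, which proves the claim.

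Let $E=\bigcup_sE(P_s)$. For a large integer $p$, put $D=\prod_{w\in E}\nabla_{w/p}$. There is a constant $c$, independent of $p$, with two properties:

- the value $Df(x)$ depends only on the values of $f$ within distance $c/p$ of $x$;
- $D[P_s]$ is supported within distance $c/p$ of $s$, by Lemma 1 and scaling about $s$.

By the claim, $D[P]$ vanishes at points farther than $c/p$ from all vertices. Within distance $c/p$ of a vertex $s$, it equals $D[P_s]$, and the other functions $D[P_{s'}]$ vanish there. So $D$ kills $f=[P]-\sum_s[P_s]$.

Each $\nabla_w$ is a sum of $p$ translates of $\nabla_{w/p}$. Therefore $\nabla_Ef=0$, and (6) gives $S_\nu(f)=0$. ∎
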